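\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Dir}{\partial\!\!\!/}
\newcommand{\bM}{\partial M}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Steklov eigenvalues and mean convexity]{Bounds between Laplace and Steklov eigenvalues on manifolds with mean convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that positive mean curvature of the boundary is enough to bound all Steklov eigenvalues of a nonnegatively curved manifold by the Laplace eigenvalues of its boundary. Earlier bounds of this kind assume that the boundary is convex or $(n-2)$-convex. The result applies to Euclidean domains, to three-manifolds and K\"ahler manifolds of nonnegative Ricci curvature, and to manifolds with nonnegative curvature operator. One of our inequalities is sharp and characterizes the ball. We also extend the Hersch--Payne--Schiffer inequality to Euclidean domains of any dimension, with an error term involving only the negative part of the mean curvature.
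\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n$ with smooth nonempty boundary and outward unit normal $\nu$. We compare the spectra of two operators on $C^\infty(\bM)$. One is the nonnegative Laplacian $\Delta$ of the induced metric, with eigenvalues
$$
0=\lambda_1\leqslant\lambda_2\leqslant\lambda_3\leqslant\ldots.
$$
The other is the Dirichlet-to-Neumann operator $\D f=\partial_\nu\hat f$, where $\hat f$ denotes the harmonic extension of $f$ to $M$. Its eigenvalues
$$
0=\sigma_1<\sigma_2\leqslant\sigma_3\leqslant\ldots
$$
are the Steklov eigenvalues of $M$; see~\cite{GP} for a survey. Both lists are written with multiplicities and start from the index $1$. The mean curvature $H$ is the sum of the principal curvatures of $\bM$, so that $H=n-1$ for the unit ball.

Wang and Xia~\cite{WX} bounded $\sigma_2$ in terms of $\lambda_2$ for manifolds with nonnegative Ricci curvature and strictly convex boundary. Karpukhin~\cite{K} and Xia and Xiong~\cite{XX} bounded $\sigma_m$ by a multiple of $\lambda_m$ for all $m$, under other curvature assumptions. In each of these results the boundary is convex, or at least the sum of any $n-2$ of its principal curvatures is positive. In $\mathbb{R}^3$ this leaves only convex bodies.

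Our goal is to show that a positive lower bound on $H$ alone is sufficient. We say that $M$ {\em satisfies condition}~(W) if one of the following holds:
\begin{itemize}
\item[(W1)] the Weitzenb\"ock curvature $W^{[p]}$ on $p$-forms is nonnegative for all $p$;
\item[(W2)] $M$ is K\"ahler and has nonnegative Ricci curvature.
\end{itemize}
Condition (W1) holds for domains in $\mathbb{R}^n$ and $\mathbb{S}^n$, and more generally if the curvature operator is nonnegative. For $n=3$ it simply means that $Ric\geqslant 0$.

\begin{theorem}
\label{MainTheorem}
Suppose that $n\geqslant 3$, that $M$ satisfies condition {\rm (W)} and that $H\geqslant c>0$. Then for every nonconstant $f\in C^\infty(\bM)$ one has
\begin{equation}
\label{MainInequality}
\int_M|\nabla\hat f|^2<\frac{2}{c}\int_{\bM}|\nabla f|^2.
\end{equation}
In particular, $\sigma_m<\frac{2}{c}\lambda_m$ for all $m\geqslant 2$.
\end{theorem}

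The constant does not depend on the dimension, the topology, the size of $M$ or the individual principal curvatures. Read from right to left, the theorem bounds the whole Laplace spectrum of a mean convex hypersurface from below: the hypersurface cannot have a bottleneck unless the region it encloses has one. For eigenvalues, the factor $2$ can be replaced by a weighted mean of $2$ and $\frac{n-2}{n-1}$, and the resulting inequality is sharp.

\begin{theorem}
\label{SharpTheorem}
Under the assumptions of Theorem~\ref{MainTheorem}, for all $m\geqslant 2$ one has
\begin{equation}
\label{SharpInequality}
\sigma_m\leqslant\frac{2\sigma_m^2+\frac{n-2}{n-1}\lambda_m}{\sigma_m^2+\lambda_m}\cdot\frac{\lambda_m}{c}.
\end{equation}
Equality holds if and only if $M$ is a Euclidean ball of radius $\frac{n-1}{c}$ and $m\leqslant n+1$. In particular,
\begin{equation}
\label{LowRange}
\sigma_m\leqslant\frac{\lambda_m}{c}\qquad\text{whenever}\qquad\lambda_m\leqslant\frac{c^2}{n-1}.
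\end{equation}
\end{theorem}

\begin{remark}
The threshold in~\eqref{LowRange} is the first nonzero eigenvalue of the round sphere of mean curvature $c$. Inequality~\eqref{SharpInequality} is also asymptotically sharp on long tubes. Indeed, for $M=\mathbb{B}^{n-1}\times(\mathbb{R}/2\pi L\mathbb{Z})$ with $L\to\infty$, separation of variables gives $c=n-2$, $\lambda_2=L^{-2}$ and $\sigma_2\sim L^{-2}/(n-1)$.
\end{remark}

\begin{remark}
Linear functions on a ball show that the factor $2$ in~\eqref{MainInequality} cannot be replaced by a number less than $1$. We do not know its optimal value. The positivity of $c$ is essential: the product of a flat torus and an interval has $H=0$ and $\lambda_2=0<\sigma_2$.
\end{remark}

By Weyl's law $\sigma_m$ grows like $\sqrt{\lambda_m}$, so the bounds above do not have the correct order for large $m$. For flat domains the same method gives the correct order, and $H$ is allowed to change sign.

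\begin{theorem}
\label{HPSTheorem}
Let $M$ be a smooth compact domain in $\mathbb{R}^n$ or in a flat $n$-torus, $n\geqslant 2$. Suppose that $H\geqslant-\kappa$, where $\kappa\geqslant 0$. Then for all $m\geqslant 1$ one has
\begin{equation}
\label{HPSInequality}
\sigma_m\leqslant\sqrt{(n-1)\lambda_{2m-1}}+\kappa,\qquad
\sum_{i=1}^m\sigma_i\leqslant\frac12\sum_{i=1}^{2m}\sqrt{\lambda_i}+m\kappa.
\end{equation}
\end{theorem}

\begin{remark}
For a convex planar domain of perimeter $L$ the first inequality reads $\sigma_{p+1}L\leqslant 2\pi p$, which is the Hersch--Payne--Schiffer inequality~\cite{HPS}. The product of a flat torus and an interval shows that the index $2m-1$ cannot be lowered for $m=2$. If $M\subset\mathbb{R}^3$, $H\geqslant 0$ and $\bM$ is a topological sphere, then $\lambda_{k+1}\Vol(\bM)\leqslant 8\pi k$ by~\cite{KNPP}, and we obtain $\sigma_{p+1}^2\Vol(\bM)\leqslant 32\pi p$.
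\end{remark}

The statements involve only functions, but the proofs use a Dirac operator. We split a function on $\bM$ into the boundary values of two harmonic sections, one even and one odd. When the Bochner formulas for the two sections are added, the second fundamental form enters only through its trace. This is the mechanism behind the spinorial Reilly inequalities of Hijazi, Montiel and Zhang~\cite{HMZ} and Hijazi and Montiel~\cite{HM}. The even section plays the role of the conjugate harmonic function in~\cite{HPS} and of the conjugate form in~\cite{YY}. The new step is to return from sections to functions. This is done by means of a scalar operator $T$ which can be compared with both $\Delta$ and $\D$, see Proposition~\ref{TwoInequalities}.

Section~\ref{background} collects the facts about Dirac bundles that we use, and Section~\ref{splitting} describes the splitting. Theorem~\ref{HPSTheorem} is proved in Section~\ref{proofHPS}, Theorem~\ref{MainTheorem} in Section~\ref{proofMain} and Theorem~\ref{SharpTheorem} in Section~\ref{proofSharp}. Section~\ref{comparison} discusses the relation to earlier work.

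\section{Background in differential geometry}
\label{background}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for pointwise products and norms, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2(\bM)$. All functions and sections are real and smooth.

A {\em graded Dirac bundle} is an orthogonal sum $S=S^0\oplus S^1$ of Euclidean vector bundles over $M$ with metric connections, together with a Clifford multiplication by tangent vectors. The multiplication is parallel and skew-symmetric, exchanges $S^0$ and $S^1$, and satisfies $X\cdot X\cdot\psi=-|X|^2\psi$. The Dirac operator $\Dir=\sum_{i=1}^ne_i\cdot\nabla_{e_i}$, where $\{e_i\}$ is a local orthonormal frame, obeys the Green and Bochner formulas
\begin{gather}
\label{Green}
\int_M\langle\Dir\psi,\psi'\rangle-\langle\psi,\Dir\psi'\rangle=(\nu\cdot\psi,\psi'),\\
\label{Bochner}
\Dir^{\,2}=\nabla^*\nabla+\mathcal{R},
\end{gather}
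where $\mathcal{R}$ is a symmetric endomorphism of $S$; see~\cite[Chapter II]{LM}. A section $\psi$ is called {\em harmonic} if $\Dir\psi=0$.

Condition (W) provides a graded Dirac bundle such that
\begin{equation}
\label{Hypothesis}
\mathcal{R}\geqslant 0\quad\text{and}\quad S^0\text{ has a parallel section }\xi\text{ of unit length}.
\end{equation}
In case (W1) we take $S=\bigwedge T^*M$, graded by the parity of the degree, and $\xi=1$. Then $\Dir=d+\delta$, and the restriction of $\mathcal{R}$ to $p$-forms is, by definition, $W^{[p]}$. Recall that $W^{[0]}=0$, that $W^{[1]}=Ric$, and that locally $W^{[n-p]}*=*W^{[p]}$. Hence (W1) is equivalent to $Ric\geqslant 0$ for $n=3$. It follows from the nonnegativity of the curvature operator by~\cite{GM}.

In case (W2) we take $S=\bigwedge^{0,*}T^*M$, regarded as a real bundle, and again $\xi=1$. Then $\Dir=\sqrt2(\bar\partial+\bar\partial^*)$. The eigenvalues of $\mathcal{R}$ on $(0,q)$-forms are sums of $q$ eigenvalues of the Ricci tensor, so $\mathcal{R}\geqslant 0$.

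From now on condition (W) is used only through~\eqref{Hypothesis} and the inequality $Ric\geqslant 0$, which holds in both cases. No orientability is required.

Along $\bM$ we choose the frame with $e_n=\nu$ and define a first order operator on sections of $S|_{\bM}$ by
$$
A\psi=\sum_{i=1}^{n-1}\nu\cdot e_i\cdot\nabla_{e_i}\psi.
$$

\begin{lemma}
\label{Basic}
\begin{itemize}
\item[(a)] The operator $A$ is symmetric, preserves the grading and satisfies
$$
A(\nu\cdot\psi)=-\nu\cdot A\psi-H\,\nu\cdot\psi.
$$
For $f\in C^\infty(\bM)$ the section $A(f\xi)=\nu\cdot\nabla f\cdot\xi$ is pointwise orthogonal to $\xi$ and has length $|\nabla f|$.
\item[(b)] If $\psi$ is harmonic, then $\nabla_\nu\psi=A\psi$ and $\int_M|\nabla\psi|^2\leqslant(A\psi,\psi)$.
\item[(c)] If $\psi$ is harmonic, then $u=\langle\psi,\xi\rangle$ is a harmonic function, $\partial_\nu u=\langle A\psi,\xi\rangle$, and $|\nabla\psi|^2\geqslant\frac{n}{n-1}|\nabla u|^2$.
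\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix a point of $\bM$. Let $e_1,\ldots,e_{n-1}$ be a frame of $\bM$ which at this point is parallel for the induced connection and consists of principal directions, with principal curvatures $\eta_i$. At the point, $\nabla_{e_i}\nu=\eta_ie_i$ and $\nabla_{e_i}e_i=-\eta_i\nu$. Hence $\nabla_{e_i}(\nu\cdot e_i)=\eta_i(e_i\cdot e_i-\nu\cdot\nu)=0$. Multiplication by $\nu\cdot e_i$ is skew-symmetric. Therefore $\langle A\psi,\psi'\rangle-\langle\psi,A\psi'\rangle$ is the divergence of the vector field $\sum_{i<n}\langle\nu\cdot e_i\cdot\psi,\psi'\rangle e_i$ on $\bM$, and $A$ is symmetric. Next,
$$
A(\nu\cdot\psi)=\sum_{i=1}^{n-1}\nu\cdot e_i\cdot\left(\eta_ie_i\cdot\psi+\nu\cdot\nabla_{e_i}\psi\right)=-H\,\nu\cdot\psi-\nu\cdot A\psi.
$$
The assertions about $A(f\xi)$ hold because $\xi$ is parallel and multiplication by $\nu\cdot\nabla f$ is skew-symmetric with square $-|\nabla f|^2$.

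(b) One has $\nu\cdot\Dir\psi=A\psi-\nabla_\nu\psi$, which gives the first claim. Pairing~\eqref{Bochner} with $\psi$ and integrating, we get $\int_M|\nabla\psi|^2+\langle\mathcal{R}\psi,\psi\rangle=(\nabla_\nu\psi,\psi)$.

(c) Since $\xi$ is parallel, $\mathcal{R}\xi=0$ by~\eqref{Bochner}. Thus the Laplacian of $u$ equals $\langle\nabla^*\nabla\psi,\xi\rangle=-\langle\psi,\mathcal{R}\xi\rangle=0$. The formula for $\partial_\nu u$ follows from (b). The last claim is the refined Kato inequality. To prove it, choose $e_1$ so that $\nabla u$ is a multiple of $e_1$. Then $|\nabla u|\leqslant|\nabla_{e_1}\psi|$, and the equation $\Dir\psi=0$ gives $|\nabla_{e_1}\psi|^2\leqslant(n-1)\sum_{i\geqslant 2}|\nabla_{e_i}\psi|^2$.
\end{proof}

\section{Boundary values of harmonic sections}
\label{splitting}

A function on the circle is the sum of a holomorphic and an antiholomorphic part. We need the corresponding statement for Dirac operators, which goes back to Calder\'on and Seeley~\cite{Se}. See~\cite[Chapter 12]{BW}, and~\cite{BLZ} for metrics that are not products near the boundary.

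\begin{theorem}
\label{Calderon}
Every section $\Phi$ of $S^0|_{\bM}$ can be written as
\begin{equation}
\label{Splitting}
\Phi=\phi+\nu\cdot\alpha\quad\text{on }\bM,
\end{equation}
where $\phi\in\Gamma(S^0)$ and $\alpha\in\Gamma(S^1)$ are harmonic on $M$. The operator $P\colon\Phi\mapsto\phi|_{\bM}$ is an orthogonal projection in $L^2(\bM)$. It is a classical pseudodifferential operator of order zero, whose principal symbol at a unit vector $v$ tangent to $\bM$ is the projection $\frac12(1+i\,\nu\cdot v\,\cdot)$ onto the positive eigenspace of the symbol of $A$.
\end{theorem}

We always write $\omega=\nu\cdot\alpha|_{\bM}$. By~\eqref{Green}, the boundary values of all even harmonic sections are orthogonal to all sections of this form. In particular,
\begin{equation}
\label{Orthogonality}
(\phi,\omega)=0,\qquad\|\phi\|^2+\|\alpha\|^2=\|\phi-\omega\|^2=\|\Phi\|^2.
\end{equation}
By Lemma~\ref{Basic}(b), a harmonic section that vanishes on $\bM$ is parallel, and hence zero. Thus $\phi$ and $\alpha$ depend linearly on $\Phi$ and are uniquely determined by it.

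The following form of the spinorial Reilly inequality is the source of all our estimates.

\begin{proposition}
\label{Key}
In the notation above,
\begin{equation}
\label{KeyInequality}
\int_M\left(|\nabla\phi|^2+|\nabla\alpha|^2\right)+\int_{\bM}H|\omega|^2\leqslant(\phi-\omega,A\Phi).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{Basic}(b) and (a), we have $\int_M|\nabla\phi|^2\leqslant(A\phi,\phi)$ and
$$
\int_M|\nabla\alpha|^2\leqslant(A\alpha,\alpha)=(\nu\cdot A\alpha,\omega)=-(A\omega,\omega)-\int_{\bM}H|\omega|^2.
$$
Add the two inequalities. Since $A$ is symmetric, $(A\phi,\phi)-(A\omega,\omega)=(\phi-\omega,A(\phi+\omega))$.
\end{proof}

\section{Proof of Theorem~\ref{HPSTheorem}}
\label{proofHPS}

We use the bundle $S=\bigwedge T^*M$. Both $S^0$ and $S^1$ have parallel orthonormal frames consisting of $N=2^{n-1}$ sections. Let $\xi_1,\ldots,\xi_N$ be such a frame of $S^0$. In these frames the sections of $S$ are $\mathbb{R}^{2N}$-valued functions. The Steklov problem for such functions has the eigenvalues $\sigma_i$, each repeated $2N$ times.

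To a section $\Phi$ of $S^0|_{\bM}$ we associate $\psi=\phi+\alpha\in\Gamma(S)$. By~\eqref{Orthogonality}, the map $\Phi\mapsto\psi|_{\bM}$ is a linear isometry of $L^2$-norms. Since $H\geqslant-\kappa$ and $\|\omega\|\leqslant\|\Phi\|$, Proposition~\ref{Key} gives
\begin{equation}
\label{FlatEstimate}
\int_M|\nabla\psi|^2\leqslant\|\Phi\|\,\|A\Phi\|+\kappa\|\Phi\|^2.
\end{equation}

Let $w_1,w_2,\ldots$ be orthonormal eigenfunctions of $\Delta$ corresponding to $\lambda_1,\lambda_2,\ldots$. Suppose that $\Phi$ lies in the span of the sections $w_i\xi_j$ with $i\leqslant 2m-1$ and $j\leqslant N$. Then
$$
\|A\Phi\|^2\leqslant(n-1)\int_{\bM}\sum_{i=1}^{n-1}|\nabla_{e_i}\Phi|^2\leqslant(n-1)\lambda_{2m-1}\|\Phi\|^2.
$$
The corresponding sections $\psi$ form a space of dimension $(2m-1)N>2N(m-1)$. The first inequality in~\eqref{HPSInequality} therefore follows from~\eqref{FlatEstimate} and the min-max principle.

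For $\Phi=w_i\xi_j$, Lemma~\ref{Basic}(a) gives $\|A\Phi\|=\sqrt{\lambda_i}$. Taking $i\leqslant 2m$ and $j\leqslant N$, we obtain $2mN$ sections $\psi$ with orthonormal boundary values. The sum of their energies is at least the sum of the lowest $2mN$ eigenvalues of the vector-valued problem. Hence
$$
2N\sum_{i=1}^m\sigma_i\leqslant N\sum_{i=1}^{2m}\left(\sqrt{\lambda_i}+\kappa\right),
$$
which is the second inequality. \qed

\section{Proof of Theorem~\ref{MainTheorem}}
\label{proof\string Main}\label{proofMain}

In this section and the next one we assume that $n\geqslant 3$ and $H\geqslant c>0$, and we set
$$
\theta=\frac{n-2}{n-1}\in\left[\tfrac12,1\right).
$$
Consider the compression of $P$ to the line spanned by $\xi$, that is, the operator
$$
K\colon C^\infty(\bM)\to C^\infty(\bM),\qquad KF=\langle P(F\xi),\xi\rangle.
$$

\begin{lemma}
\label{Invertible}
The operator $K$ is bijective. Its inverse is a symmetric pseudodifferential operator of order zero.
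\end{lemma}

\begin{proof}
By Theorem~\ref{Calderon}, $K$ is a symmetric pseudodifferential operator of order zero. Since $\langle\nu\cdot v\cdot\xi,\xi\rangle=0$ for tangent vectors $v$, its principal symbol is the constant $\frac12$. Thus $K$ is elliptic of index zero, and it suffices to show that it is injective on smooth functions.

Let $KF=0$ and apply~\eqref{Splitting} to $\Phi=F\xi$. Then $\|\phi\|^2=(\phi,\Phi)=(KF,F)=0$, so $\omega=F\xi$. Proposition~\ref{Key} and Lemma~\ref{Basic}(a) give $c\|F\|^2\leqslant-(F\xi,A(F\xi))=0$.
\end{proof}

We define
$$
T=K^{-1}-1.
$$
Given $f\in C^\infty(\bM)$, put $F=K^{-1}f=f+Tf$ and split $F\xi=\phi+\omega$, $\omega=\nu\cdot\alpha$, as in~\eqref{Splitting}. By construction $\langle\phi,\xi\rangle=f$ on $\bM$. Lemma~\ref{Basic}(c) then shows that
\begin{equation}
\label{Components}
\langle\phi,\xi\rangle=\hat f\ \text{ on }M,\qquad\langle A\phi,\xi\rangle=\D f\ \text{ and }\ \langle\omega,\xi\rangle=Tf\ \text{ on }\bM.
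\end{equation}
Since $(\phi,\omega)=0$, we have $\|\phi\|^2=(\phi,F\xi)=(f,F)$ and $\|\omega\|^2=(\omega,F\xi)=(Tf,F)$. Therefore
\begin{equation}
\label{Norms}
\|\phi-f\xi\|^2=(Tf,f),\qquad\|\omega\|^2=\|Tf\|^2+(Tf,f).
\end{equation}
In particular, $T$ is nonnegative. One may think of $\phi-\hat f\xi$ as the harmonic conjugate of $\hat f$, and of $(Tf,f)$ as the square of its norm on the boundary.

\begin{proposition}
\label{TwoInequalities}
For all $f,w\in C^\infty(\bM)$ one has
\begin{gather}
\label{First}
(\D f,w)^2\leqslant(Tf,f)\,(\Delta w,w),\\
\label{Second}
c\,\|Tf\|^2+c\,(Tf,f)\leqslant 2(\D f,Tf)+\theta\,(\D f,f).
\end{gather}
If equality holds in~\eqref{Second}, then $\nabla\alpha=0$ and $(H-c)|\omega|^2=0$.
\end{proposition}

\begin{proof}
By~\eqref{Components} and Lemma~\ref{Basic}(a),
\begin{equation}
\label{Pairing}
(\D f,w)=(A\phi,w\xi)=(\phi,\nu\cdot\nabla w\cdot\xi)=(\phi-f\xi,\nu\cdot\nabla w\cdot\xi).
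\end{equation}
The Cauchy--Schwarz inequality and~\eqref{Norms} now give~\eqref{First}.

Next, apply Proposition~\ref{Key} to $\Phi=F\xi$. Since $\phi-\omega=2\phi-F\xi$ and $A(F\xi)$ is orthogonal to $\xi$, the right-hand side of~\eqref{KeyInequality} equals
$$
2(\phi,A(F\xi))=2(A\phi,F\xi)=2(\D f,f)+2(\D f,Tf).
$$
By Lemma~\ref{Basic}(c) and~\eqref{Components},
$$
\int_M|\nabla\phi|^2\geqslant\frac{n}{n-1}\int_M|\nabla\hat f|^2=(2-\theta)(\D f,f).
$$
Therefore
$$
\int_M|\nabla\alpha|^2+\int_{\bM}(H-c)|\omega|^2+c\|\omega\|^2\leqslant 2(\D f,Tf)+\theta(\D f,f).
$$
Together with~\eqref{Norms}, this proves~\eqref{Second} and the claim about equality.
\end{proof}

To finish the proof of Theorem~\ref{MainTheorem}, we have to cancel one factor of $T$ in~\eqref{Second}. Set
$$
B=\D-\frac c2\,T.
$$
This is a symmetric elliptic pseudodifferential operator of order one, so it has an orthonormal basis of smooth eigenfunctions. In terms of $B$, inequality~\eqref{Second} reads
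\begin{equation}
\label{Lyapunov}
2(Bf,Tf)+\theta(Bf,f)\geqslant c\left(1-\frac\theta2\right)(Tf,f).
\end{equation}
If $Bf=\beta f$ with $f\neq 0$, the left-hand side equals $\beta\left(2(Tf,f)+\theta\|f\|^2\right)$. The expression in parentheses is positive, so $\beta\geqslant 0$. Hence $B\geqslant 0$.

Let $f$ be nonconstant. Then $(\D f,f)>0$, and so $(Tf,f)>0$ by~\eqref{First} with $w=f$. By~\eqref{Lyapunov} we have $Bf\neq 0$, and therefore $(Bf,f)>0$. In other words, $(Tf,f)<\frac2c(\D f,f)$. Using~\eqref{First} once more, we arrive at
$$
(\D f,f)^2\leqslant(Tf,f)(\Delta f,f)<\frac2c\,(\D f,f)(\Delta f,f),
$$
which is~\eqref{MainInequality}. The bound for $\sigma_m$ follows from the min-max principle applied to the span of the first $m$ eigenfunctions of $\Delta$. \qed

\section{Proof of Theorem~\ref{SharpTheorem}}
\label{proofSharp}

If the operators $\Delta$, $\D$ and $T$ commuted, we could eliminate $T$ from~\eqref{First} and~\eqref{Second} directly. In general we use a variational argument instead. For $\sigma,\lambda>0$ let
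$$
h(\sigma,\lambda)=\frac{\lambda\,(2\sigma^2+\theta\lambda)}{\sigma\,(\sigma^2+\lambda)}.
$$
Inequality~\eqref{SharpInequality} says that $h(\sigma_m,\lambda_m)\geqslant c$. Note that $\lambda_m>0$ by Theorem~\ref{MainTheorem}.

{\bf Observation 1.} As a function of $\lambda$, $h$ increases strictly from $0$ to $\infty$. This is seen from the formula $\sigma h=\theta\lambda+(2-\theta)\frac{\sigma^2\lambda}{\sigma^2+\lambda}$.

{\bf Observation 2.} As a function of $\sigma$, $h$ is strictly decreasing. Indeed, $h=\sqrt\lambda\,\frac{2x^2+\theta}{x(x^2+1)}$ with $x=\sigma/\sqrt\lambda$. The derivative in $x$ has the sign of $-2x^4+(2-3\theta)x^2-\theta$. Since $\theta\geqslant\frac12$, this is at most $-2x^4+\frac12x^2-\frac12<0$.

\smallskip
Fix $m\geqslant 2$ and define $\mu>0$ by $h(\sigma_m,\mu)=c$. By Observation 1, we have to show that $\lambda_m\geqslant\mu$. Let $f_1,f_2,\ldots$ be orthonormal eigenfunctions of $\D$ corresponding to $\sigma_1,\sigma_2,\ldots$. Let $E$ be the space of smooth functions orthogonal to $f_1,\ldots,f_{m-1}$.

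\begin{lemma}
\label{Critical}
Let $f=\sum a_if_i$ be a nonzero element of $E$ and let $t>0$. Suppose that $(Tf,f_i)=\sigma_i^2a_i/t$ for every $i$ with $a_i\neq 0$. Then $t\geqslant\mu$. If $t=\mu$, then $\D f=\sigma_mf$, $Tf=\sigma_m^2f/\mu$, and equality holds in~\eqref{Second}.
\end{lemma}

\begin{proof}
By the assumption and Bessel's inequality,
$$
(Tf,f)=\frac1t\sum\sigma_i^2a_i^2,\qquad(\D f,Tf)=\frac1t\sum\sigma_i^3a_i^2,\qquad\|Tf\|^2\geqslant\frac1{t^2}\sum\sigma_i^4a_i^2.
$$
Substituting this into~\eqref{Second}, we obtain
$$
\sum_{i\geqslant m}a_i^2\,\frac{\sigma_i^2(\sigma_i^2+t)}{t^2}\,\bigl(c-h(\sigma_i,t)\bigr)\leqslant 0.
$$
If $t\leqslant\mu$, the two observations give $h(\sigma_i,t)\leqslant c$ for all $i\geqslant m$, with equality only if $t=\mu$ and $\sigma_i=\sigma_m$. So in this case $t=\mu$, only indices with $\sigma_i=\sigma_m$ occur in $f$, and both~\eqref{Second} and Bessel's inequality are equalities.
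\end{proof}

{\bf The inequality.} For $l\geqslant m$, let $1/t$ be the maximum of $(Tf,f)/\|\D f\|^2$ over the span of $f_m,\ldots,f_l$. It is positive by~\eqref{First}. The Euler--Lagrange equation for a maximizer is the assumption of Lemma~\ref{Critical}, so $t\geqslant\mu$. Letting $l\to\infty$, we conclude that
\begin{equation}
\label{OnE}
\mu\,(Tf,f)\leqslant\|\D f\|^2\qquad\text{for all }f\in E.
\end{equation}
The span of the first $m$ eigenfunctions of $\Delta$ contains a nonzero function $w\in E$. Since $\sigma_m>0$, there is $f\in E$ with $\D f=w$. By~\eqref{First} and~\eqref{OnE},
\begin{equation}
\label{Chain}
\|w\|^4\leqslant(Tf,f)\,(\Delta w,w)\leqslant\frac{\|w\|^2}{\mu}\cdot\lambda_m\|w\|^2.
\end{equation}
Hence $\lambda_m\geqslant\mu$, which proves~\eqref{SharpInequality}.

To deduce~\eqref{LowRange}, put $y=\lambda_m/c^2$ and suppose that $y\leqslant\frac1{n-1}=1-\theta$. Then
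$$
h(\lambda_m/c,\lambda_m)=c\,\frac{2y+\theta}{y+1}\leqslant c\leqslant h(\sigma_m,\lambda_m),
$$
and $\sigma_m\leqslant\lambda_m/c$ by Observation 2.

\smallskip
{\bf The case of equality.} Suppose that $\lambda_m=\mu$, and write $\sigma=\sigma_m$, $\lambda=\lambda_m$. Then both inequalities in~\eqref{Chain} are equalities. In particular, $\Delta w=\lambda w$, and $f$ attains equality in~\eqref{OnE}. Therefore $f$ satisfies the assumption of Lemma~\ref{Critical} with $t=\mu$. It follows that
$$
\D f=\sigma f,\qquad\Delta f=\lambda f,\qquad Tf=\frac{\sigma^2}{\lambda}f,
$$
and that equality holds in~\eqref{Second}. By Proposition~\ref{TwoInequalities}, the section $\alpha$ associated with $f$ is parallel. It is nonzero by~\eqref{Norms}, so $\omega$ vanishes nowhere and $H\equiv c$.

Equality in~\eqref{First} means that the two sections on the right of~\eqref{Pairing} are proportional. Taking $w=f$ in~\eqref{Pairing} determines the factor, and we get $\phi-f\xi=\frac\sigma\lambda\,\nu\cdot\nabla f\cdot\xi$. Hence on $\bM$
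$$
\alpha=-\nu\cdot\bigl((f+Tf)\xi-\phi\bigr)=-\frac\sigma\lambda\,(\sigma f\nu+\nabla f)\cdot\xi=-\frac\sigma\lambda\,\nabla\hat f\cdot\xi.
$$
The section $\nabla\hat f\cdot\xi$ is harmonic, because the Hessian of $\hat f$ is symmetric and trace-free. So this identity holds on all of $M$, and $\nabla\hat f$ is parallel. We normalize $f$ so that $|\nabla\hat f|=1$.

The trace of the Hessian of $\hat f$ over $T\bM$ equals $H\D f-\Delta f$. It vanishes, so $\lambda=c\sigma$. The equation $h(\sigma,\lambda)=c$ now gives $\sigma^2=\frac{\lambda}{n-1}$, that is, $\sigma=\frac{c}{n-1}$. Integrating $|\nabla\hat f|^2$ over $M$ and over $\bM$, we find $\Vol(M)=\sigma\|f\|^2$ and $\Vol(\bM)=(\lambda+\sigma^2)\|f\|^2$. Therefore
$$
\int_{\bM}\frac1H=\frac{n}{n-1}\Vol(M).
$$
By a theorem of Ros~\cite{Ros}, a compact manifold with $Ric\geqslant 0$ and $H>0$ for which this identity holds is a Euclidean ball. Its radius is $\frac{n-1}{c}$, and on this ball $\sigma_m=\frac{c}{n-1}$ precisely when $2\leqslant m\leqslant n+1$. Conversely, for these $m$ one has $\lambda_m=\frac{c^2}{n-1}$, and~\eqref{SharpInequality} is an equality. \qed

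\section{Comparison with earlier results}
\label{comparison}

The closest earlier statement is the following one. Here $c_{n-2}$ denotes the minimum over $\bM$ of the sum of the $n-2$ smallest principal curvatures.

\begin{theorem}[Karpukhin~\cite{K}]
\label{ThK}
Let $n\geqslant 4$, $W^{[2]}\geqslant 0$ and $c_{n-2}>0$. Then for all $m$
$$
\sigma_m\leqslant\frac{n-2}{(n-1)c_{n-2}}\,\lambda_m.
$$
\end{theorem}

For $n=3$ the same paper gives the constant $\frac{2}{3c_1}$ when the boundary is strictly convex. Xia and Xiong~\cite{XX} proved that $\sigma_m\leqslant\frac{\lambda_m}{(n-1)\eta}$ if the sectional curvature is nonnegative and all principal curvatures are at least $\eta>0$.

One always has $H\geqslant\frac{n-1}{n-2}c_{n-2}$. Hence, where our results and these both apply, Theorem~\ref{MainTheorem} is weaker by a factor of at most $2$, and Theorem~\ref{SharpTheorem} is at least as strong in the range~\eqref{LowRange}. For $n\geqslant 4$, condition (W1) is more restrictive than the interior assumption of Theorem~\ref{ThK}. We do not know whether $Ric\geqslant 0$ is sufficient for Theorem~\ref{MainTheorem} in those dimensions. On the other hand, our assumption on the boundary is much weaker. The hypotheses of Theorem~\ref{ThK} force the Betti number $b_{n-2}(M)$ to vanish, while already in $\mathbb{R}^3$ there are strictly mean convex handlebodies of every genus~\cite{LM2}.

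\begin{example}
Let $M_r$ be the $r$-neighbourhood of a closed connected submanifold of codimension two in $\mathbb{R}^n$. One principal curvature of $\partial M_r$ equals $1/r$. As $r\to 0$, the sum of the others tends to a component of the mean curvature vector of the submanifold, and is therefore negative somewhere. So for small $r$ none of the results of~\cite{WX,K,XX} applies. At the same time $H=1/r+O(1)$, and Theorem~\ref{MainTheorem} gives $\sigma_m<\left(2r+O(r^2)\right)\lambda_m$ uniformly in $m\geqslant 2$.
\end{example}

The role of convexity is visible in Reilly's formula~\cite{Re}, which for $Ric\geqslant 0$ yields
$$
\int_{\bM}H(\D f)^2+\mathrm{II}(\nabla f,\nabla f)\leqslant 2(\D f,\Delta f),
$$
where $\mathrm{II}$ is the second fundamental form. For a convex boundary the term with $\mathrm{II}$ has a sign. This is the starting point of~\cite{WX}, and in that case~\eqref{MainInequality} also follows easily. Without convexity this term is not controlled. Choi and Wang~\cite{CW} met the same difficulty for embedded minimal hypersurfaces and resolved it by using the freedom to choose either side of the hypersurface. Their estimate differs from the conjectured one by a factor of $2$. Our argument needs only one side, and~\eqref{Second} can be viewed as a substitute for Reilly's inequality in which $\mathrm{II}$ does not appear.

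Finally, Theorem~\ref{HPSTheorem} should be compared with the bounds $|\sigma_m-\sqrt{\lambda_m}|\leqslant C$ of Provenzano and Stubbe~\cite{PS}, Xiong~\cite{Xi} and Colbois, Girouard and Hassannezhad~\cite{CGH}. For a fixed domain and large $m$ those bounds are more precise. However, their constants involve upper bounds for the principal curvatures, and in general the rolling radius as well. The inequalities~\eqref{HPSInequality} with $\kappa=0$ hold uniformly over all mean convex domains.

\end{document}
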